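\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Qf}{\mathbf{Q}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Uf}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\hf}{\mathbf{h}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\newcommand{\zf}{\mathbf{z}}

\title{A short proof of Strichartz estimates in similarity variables}
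\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wallauch's Strichartz estimates for radial wave
equations with potentials in similarity variables. Up to finitely many modes,
the perturbed and the free evolution differ by a term that is smoother and
square integrable in time. The estimates therefore follow from the free ones
and Sobolev embedding. The proof covers all $d\geq3$, all $1\leq s<\frac d2$
and all wave admissible exponents. The original statement needs one
correction: it holds if and only if the generator has no eigenvalue on the
imaginary axis. We prove both directions, and a variant valid for every
potential.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the wave equation
\begin{equation}\label{eq:wave}
(\partial_t^2-\Delta_x)u(t,x)=\frac{1}{(1-t)^2}V\Big(\frac{x}{1-t}\Big)u(t,x)
\end{equation}
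in the backward light cone $\{0\leq t<1,\ |x|<1-t\}$. Such equations arise by
linearising at a self-similar blowup solution. For example, the solution
$(\frac34)^{1/4}(1-t)^{-1/2}$ of $(\partial_t^2-\Delta_x)u=u^5$ leads to
$V=\frac{15}4$. Stability of the blowup in the scaling critical Sobolev space
is proved by means of Strichartz estimates for \eqref{eq:wave} that hold up to
the tip of the cone, where the potential is singular.

Fix $d\geq3$ and $1\leq s<\frac d2$, put $a=\frac d2-s$, and let $\B$ be the
open unit ball in $\R^d$. We use the similarity variables $t=1-e^{-\tau}$,
$x=e^{-\tau}y$ and associate with $u$ the pair
\begin{equation}\label{eq:Phi}
\Phi_u(\tau)(y)=
\begin{pmatrix}
e^{-a\tau}\,u(1-e^{-\tau},e^{-\tau}y)\\
e^{-(a+1)\tau}\,(\partial_tu)(1-e^{-\tau},e^{-\tau}y)
\end{pmatrix},\qquad y\in\B.
\end{equation}
Then \eqref{eq:wave} becomes $\partial_\tau\Phi_u=\widehat\Lf\Phi_u$, where
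$\widehat\Lf=\widehat\Lf_0+\Lf'$ and
\begin{equation}\label{eq:L}
\widehat\Lf_0\ff=
\begin{pmatrix}
-y\cdot\nabla f_1-af_1+f_2\\
\Delta f_1-y\cdot\nabla f_2-(a+1)f_2
\end{pmatrix},\qquad
\Lf'\ff=\begin{pmatrix}0\\ Vf_1\end{pmatrix}.
\end{equation}

All functions are complex valued. For $\nu\in\R$ let $H^\nu(\B)$ be the Hilbert
space of restrictions to $\B$ of elements of $H^\nu(\R^d)$, with the quotient
norm. For $\nu\geq0$ this is the usual Sobolev space. We set
\[
\H^\nu=H^\nu_{rad}(\B)\times H^{\nu-1}_{rad}(\B),\qquad
\D=C^\infty_{rad}(\overline\B)\times C^\infty_{rad}(\overline\B),
\]
and $\|f\|_{\dot W^{n,q}(\B)}=\sum_{|\alpha|=n}\|\partial^\alpha f\|_{L^q(\B)}$.
A triple $(p,q,n)\in[2,\infty]^2\times\mathbb N_0$ is called \emph{admissible}
if
\begin{equation}\label{eq:adm}
\frac1p+\frac dq=\frac d2-s+n
\qquad\text{and}\qquad
\frac1p+\frac{d-1}{2q}\leq\frac{d-1}4 .
\end{equation}

\begin{thm}\label{thm:main}
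Let $d\geq3$, $1\leq s<\frac d2$ and $V\in C^\infty_{rad}(\overline\B)$. The
operator $\widehat\Lf:\D\subset\H^s\to\H^s$ is closable, and its closure $\Lf$
generates a strongly continuous semigroup $\Sf$ on $\H^s$.

\textup{(i)} Suppose that $\Lf$ has no eigenvalue on the imaginary axis. Then
there is a bounded projection $\Pf$ of $\H^s$ onto a finite dimensional
subspace $\Uf$, commuting with $\Sf$, such that
\begin{align}
\|\Sf(\tau)(\I-\Pf)\ff\|_{L^\infty_\tau(\R_+)\H^s}
&\lesssim\|(\I-\Pf)\ff\|_{\H^s},\label{eq:bdd}\\
\|[\Sf(\tau)(\I-\Pf)\ff]_1\|_{L^p_\tau(\R_+)\dot W^{n,q}(\B)}
&\lesssim\|(\I-\Pf)\ff\|_{\H^s}\label{eq:hom}
\end{align}
for all $\ff\in\H^s$ and all admissible $(p,q,n)$. For the same triples,
\begin{equation}\label{eq:inhom}
\Big\|\int_0^\tau[\Sf(\tau-\sigma)(\I-\Pf)\hf(\sigma)]_1\,d\sigma
\Big\|_{L^p_\tau((0,\tau_0))\dot W^{n,q}(\B)}
\lesssim\|(\I-\Pf)\hf\|_{L^1((0,\tau_0))\H^s}
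\end{equation}
uniformly in $\tau_0>0$ and $\hf\in L^1((0,\tau_0),\H^s)$.

\textup{(ii)} Without any spectral assumption, there is a bounded projection
$\Pf$ of $\H^s$ onto a finite dimensional $\Sf$-invariant subspace $\Uf$ such
that \eqref{eq:bdd}--\eqref{eq:inhom} hold with $(\I-\Pf)\Sf(\cdot)$ in place
of $\Sf(\cdot)(\I-\Pf)$.
\end{thm}

We compare this with the main theorem of Wallauch \cite[Theorem 1.1]{Wal24}.
\begin{itemize}
\item That theorem asserts \eqref{eq:bdd}--\eqref{eq:inhom} under the scaling
condition in \eqref{eq:adm}, for $n\leq s-1$, and also for
$n=\lfloor s\rfloor<s$ with $p\geq2/(s-n)$. All these triples are admissible.
Indeed, in both cases $s-n\geq\frac2p$, so
$d(\frac12-\frac1q)=s-n+\frac1p\geq\frac3p$ and
\[
\tfrac{d-1}2\big(\tfrac12-\tfrac1q\big)\geq\tfrac{3(d-1)}{2d}\cdot\tfrac1p
\geq\tfrac1p .
\]
In particular, the $L^p_\tau L^\infty$ endpoints are included.
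\item The restriction $\lceil s\rceil\leq\frac d2$ of \cite{Wal24} is not
needed.
\item In the proof of Theorem \ref{thm:main}, radial symmetry enters only
through the free estimate with $q=\infty$. For $q<\infty$ the theorem holds for
nonradial data and potentials with the same proof.
\end{itemize}

Part (i) contains a spectral assumption that \cite{Wal24} does not make. It
cannot be removed.

\begin{thm}\label{thm:sharp}
Let $d,s,V$ be as in Theorem \ref{thm:main}. If $\Lf$ has an eigenvalue on the
imaginary axis, then \eqref{eq:bdd} fails for every bounded finite rank
operator $\Pf$ on $\H^s$.
\end{thm}

This has the following consequences.
\begin{itemize}
\item For the constant potential $V=a(a+1)$ the constant pair $(1,a)$ lies in
the kernel of $\Lf$. Hence \cite[Theorem 1.1]{Wal24}, which is stated for every
$V$, is false in that generality. Remark \ref{rem:example} confirms this by a
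direct computation for $d=4$, $s=1$, $V=2$. Theorem \ref{thm:main}(i) proves
the full statement for exactly those potentials for which it is true.
\item The assumption in (i) is a mode stability condition. By Lemma
\ref{lem:eigen}, it says that the ODE \eqref{eq:ode} has no nontrivial solution
in $C^\infty_{rad}(\overline\B)$ for $\lambda\in i\R$. For the quintic equation
it is checked in \cite[Section 6]{Wal24}, so the correction does not affect the
application made there.
\end{itemize}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Throughout the paper we fix
\[
r=s+\tfrac34,\qquad 0<\delta<\min\{a,\tfrac14\}.
\]
What matters about $r$ is that $s+\frac12<r<s+1$. Since $r-1<s$, Plancherel's
theorem shows that the free evolution $\Sf_0(\cdot)\ff$ of $\ff\in\H^s$ belongs
to $L^2(\R_+)\H^{r-1}$. The operator $\Lf'$ gains one derivative, so the
forcing term in Duhamel's formula belongs to $L^2(\R_+)\H^r$. On $\H^r$ the
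semigroup $\Sf$ decays exponentially up to finitely many modes. After removing
these, Young's inequality puts the Duhamel term in $L^p(\R_+)\H^r$ for all
$p\geq2$. Finally, since $r>s+\frac12$, Sobolev embedding controls every
Strichartz norm of this term.

The argument needs no resolvent construction, no oscillatory integrals and no
interpolation. Besides textbook analysis and semigroup theory, we quote only
the Strichartz estimates for the free wave equation on $\R^d$.

\subsection{Related results}
Strichartz estimates in similarity variables were introduced by Donninger
\cite{Don17} and extended in \cite{DonRao20,Wal22,DonWal23,DonWal25,Wal24}.
These works construct the resolvent by ODE asymptotics and estimate its inverse
Laplace transform. Sanwal, Sch\"orkhuber and Wallauch \cite{SSW26} use the same
method forward in time, where their estimates on the whole space assume that
zero is not a resonance. For the Schr\"odinger equation, Li \cite{Li23} avoids
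explicit resolvents by means of Beceanu's Wiener theorem. He works slightly
above the critical regularity and points to embedded modes as the obstacle at
the critical one.

Several ingredients of our proof are borrowed. Decay above scaling, combined
with compactness of the potential term, is the basis of the stability theory in
\cite{DonSch17,Ost24}. Deducing Strichartz estimates from Duhamel's formula and
a bound that is $L^2$ in time is the method of Rodnianski and Schlag
\cite{RodSch04}, which rests on Kato's smoothing theory \cite{Kat66}.
Transferring information on a semigroup from a small space to a larger one
through a regularising perturbation is the factorisation idea of Gualdani,
Mischler and Mouhot \cite{GMM17}. The unstable modes are handled by the usual
Lyapunov--Perron formula. What lets us combine these tools at the critical
regularity is the estimate \eqref{eq:smooth} below.

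\section{Similarity coordinates and semigroup theory}
A \emph{free wave} is a radial solution $u$ of $(\partial_t^2-\Delta_x)u=0$ on
$\R\times\R^d$. We write $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$. For a free
wave, \eqref{eq:Phi} defines $\Phi_u(\tau)$ for all $\tau\in\R$.

Let $\nu\in\R$ and $\ff\in\H^\nu$. By averaging over rotations, $\ff$ has a
radial extension to $H^\nu\times H^{\nu-1}(\R^d)$ with the same norm. Let $u$
be the free wave with this extension as data and define
\[
\Sf_0(\tau)\ff=\Phi_u(\tau),\qquad\tau\geq0 .
\]
By finite speed of propagation, this depends neither on the extension nor on
$\nu$. The invariance of the wave equation under scaling and time translation
gives
\begin{equation}\label{eq:orbit}
\Sf_0(\tau)\Phi_u(\sigma)=\Phi_u(\sigma+\tau),\qquad\sigma\in\R,\ \tau\geq0 .
\end{equation}
The wave group and the dilations are strongly continuous on
$H^\nu\times H^{\nu-1}(\R^d)$. Hence $\Sf_0$ is a strongly continuous semigroup
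on every $\H^\nu$. Its generator $\Lf_0$ agrees with $\widehat\Lf_0$ on $\D$.
Since $\D$ is dense and invariant under $\Sf_0$, it is a core
\cite[Proposition II.1.7]{EN00}.

The operator $\Lf'$ is bounded from $\H^\nu$ to $\H^{\nu+1}$ and thus compact
on $\H^\nu$. By the bounded perturbation theorem \cite[Section III.1]{EN00},
the closure of $\widehat\Lf$ in $\H^\nu$ is $\Lf=\Lf_0+\Lf'$, and it generates
a strongly continuous semigroup $\Sf$ with
\begin{equation}\label{eq:duhamel}
\Sf(\tau)\ff-\Sf_0(\tau)\ff
=\int_0^\tau\Sf(\tau-\sigma)\Lf'\Sf_0(\sigma)\ff\,d\sigma
=\int_0^\tau\Sf_0(\sigma)\Lf'\Sf(\tau-\sigma)\ff\,d\sigma .
\end{equation}
The Dyson--Phillips series shows that $\Sf(\tau)\ff$ does not depend on $\nu$.
This proves the first assertion of Theorem \ref{thm:main}.

All the $L^2$ based bounds that we need come from one inequality. For a pair
$\vf=(v_1,v_2)$ on $\R^d$ and for $z>0$, set
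\[
E_{\vf}(\xi)=|\xi|^{2s}|\widehat v_1(\xi)|^2+|\xi|^{2s-2}|\widehat v_2(\xi)|^2,
\qquad
m_\nu(z)=\begin{cases}z^\delta,&z\leq1,\\ z^{\nu-s},&z\geq1.\end{cases}
\]

\begin{lem}\label{lem:fourier}
Let $\nu\in\R$ and let $u$ be a free wave with
$u[0]\in H^\nu\times H^{\nu-1}(\R^d)$. Then
\[
\|\Phi_u(\tau)\|_{\H^\nu}^2\lesssim_\nu
\int_{\R^d}m_\nu(e^{-\tau}|\xi|)^2E_{u[0]}(\xi)\,d\xi
\qquad\text{for all }\tau\in\R .
\]
\end{lem}
\begin{proof}
We claim that every radial $\vf\in H^\nu\times H^{\nu-1}(\R^d)$ satisfies
\begin{equation}\label{eq:static}
\|\vf|_\B\|_{\H^\nu}^2\lesssim\int_{\R^d}m_\nu(|\xi|)^2E_\vf(\xi)\,d\xi .
\end{equation}
Split $\vf$ in frequency at $|\xi|=1$. For the high frequency part,
\eqref{eq:static} is Plancherel's theorem. Every derivative of the low
frequency part is bounded pointwise by a constant times
\[
\int_{|\xi|\leq1}(|\widehat v_1|+|\widehat v_2|)\,d\xi\lesssim
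\Big(\int_{|\xi|\leq1}|\xi|^{-2(s+\delta)}d\xi\Big)^{\frac12}
\Big(\int_{|\xi|\leq1}|\xi|^{2\delta}E_\vf\,d\xi\Big)^{\frac12}.
\]
The first factor is finite because $s+\delta<\frac d2$. This proves
\eqref{eq:static}.

Now put $R=e^{-\tau}$ and let $\vf$ be the pair in \eqref{eq:Phi}, considered
for all $y\in\R^d$. The quantity
$|\xi|^2|\widehat u(t,\xi)|^2+|\partial_t\widehat u(t,\xi)|^2$ is independent
of $t$, so $E_{u[t]}=E_{u[0]}$. Since $2a+2s=d$, scaling gives
$E_\vf(\xi)=R^{-d}E_{u[0]}(\xi/R)$. Insert this in \eqref{eq:static} and change
variables.
\end{proof}

\begin{lem}\label{lem:free}
For all $\tau\geq0$ and $\nu\geq r$,
\begin{align}
\|\Sf_0(\tau)\ff\|_{\H^s}&\lesssim\|\ff\|_{\H^s},\label{eq:freebdd}\\
\|\Sf_0(\tau)\ff\|_{\H^\nu}&\lesssim_\nu e^{-\delta\tau}\|\ff\|_{\H^\nu},
\label{eq:decay}\\
\|\Sf_0(\cdot)\ff\|_{L^2(\R_+)\H^{r-1}}&\lesssim\|\ff\|_{\H^s}.\label{eq:smooth}
\end{align}
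\end{lem}
\begin{proof}
Let $u[0]$ be an extension of $\ff$ whose norm equals the one on the right hand
side, and apply Lemma \ref{lem:fourier}. For \eqref{eq:freebdd}, use
$m_s\leq1$. For \eqref{eq:decay}, note that $z^{-\delta}m_\nu(z)$ is
nondecreasing, so that $m_\nu(e^{-\tau}z)\leq e^{-\delta\tau}m_\nu(z)$. For
\eqref{eq:smooth}, integrate in $\tau$ first and use
\[
\int_\R m_{r-1}(e^{-\tau}|\xi|)^2\,d\tau
=\int_0^1z^{2\delta}\frac{dz}z+\int_1^\infty z^{-\frac12}\frac{dz}z<\infty .
\]
In each case the remaining integral in $\xi$ is bounded by the square of the
norm of $u[0]$, because $s\geq1$.
\end{proof}

The free Strichartz estimates transfer to similarity variables by scaling, as
in \cite{Don17,Wal24}. For $q=\infty$ they are also known \cite{KM93,FW06}, and
we include the maximal function argument that goes back to \cite{KM93}.

\begin{lem}\label{lem:freestr}
For every admissible $(p,q,n)$ and every $\ff\in\H^s$,
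\[
\|[\Sf_0(\tau)\ff]_1\|_{L^p_\tau(\R_+)\dot W^{n,q}(\B)}\lesssim\|\ff\|_{\H^s}.
\]
\end{lem}
\begin{proof}
Let $|\alpha|=n$ and $R=e^{-\tau}=1-t$. Since $a+n-\frac dq=\frac1p$, we have
\[
\|\partial^\alpha[\Phi_u(\tau)]_1\|_{L^q(\B)}
\leq R^{\frac1p}\|\partial^\alpha u(t,\cdot)\|_{L^q(\R^d)} .
\]
As $dt=R\,d\tau$, it suffices to show that
\begin{equation}\label{eq:cart}
\|\partial^\alpha u\|_{L^p(\R)L^q(\R^d)}
\lesssim\|u[0]\|_{\dot H^s\times\dot H^{s-1}(\R^d)} .
\end{equation}
By density we may assume that $u[0]$ is Schwartz.

Suppose that $q<\infty$. By \cite[Corollary 1.3]{KT98}, if $p,q\geq2$ satisfy
the inequality in \eqref{eq:adm} and $\gamma=\frac d2-\frac1p-\frac dq$, then
every solution of $(\partial_t^2-\Delta_x)v=0$ obeys
$\|v\|_{L^pL^q}\lesssim\|v[0]\|_{\dot H^\gamma\times\dot H^{\gamma-1}}$. Here
$\gamma=s-n$, and $v=\partial^\alpha u$ gives \eqref{eq:cart}.

If $q=\infty$, then \eqref{eq:adm} forces $n=0$ and $s=\frac d2-\frac1p$ with
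$p<\infty$. The wave $u$ is a sum of two terms $v=e^{\pm it|\nabla|}\varphi$
with $\varphi$ radial and
$\|\varphi\|_{\dot H^s}\lesssim\|u[0]\|_{\dot H^s\times\dot H^{s-1}}$. Fourier
inversion in polar coordinates gives
\[
v(t,x)=c_d\int_{-1}^1b(t+|x|z)(1-z^2)^{\frac{d-3}2}dz,\qquad
b(t)=\int_0^\infty e^{\pm itk}\widehat\varphi(k)k^{d-1}dk .
\]
Since $d\geq3$, it follows that $|v(t,x)|\lesssim Mb(t)$, where $M$ is the
Hardy--Littlewood maximal operator. The maximal theorem, Sobolev embedding on
$\R$ and Plancherel's theorem now yield
\[
\|v\|_{L^pL^\infty}\lesssim\|b\|_{L^p(\R)}
\lesssim\|b\|_{\dot H^{\frac12-\frac1p}(\R)}
\simeq\|\varphi\|_{\dot H^s(\R^d)}.\qedhere
\]
\end{proof}

Finally, we use the following standard result on quasi-compact semigroups
\cite[Theorem V.3.7 and Proposition V.3.9]{EN00}. Let $A_0$ generate an
exponentially decaying strongly continuous semigroup on a Banach space, and let
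$K$ be compact. Then the spectrum of $A_0+K$ in $\{\Re\lambda\geq0\}$ consists
of finitely many poles of the resolvent, each of finite algebraic multiplicity.
Moreover, the semigroup generated by $A_0+K$ decays exponentially on the kernel
of the associated spectral projection.

By \eqref{eq:decay}, this applies to $\Lf=\Lf_0+\Lf'$ on $\H^r$. We denote the
spectral projection on $\H^r$ by $\Qf$ and its finite dimensional range by
$\Uf$. Thus $\Qf$ commutes with $\Sf$, and for some $\varepsilon>0$,
\begin{equation}\label{eq:stable}
\|\Sf(\tau)(\I-\Qf)\|_{\H^r\to\H^r}\lesssim e^{-\varepsilon\tau},
\qquad\tau\geq0 .
\end{equation}

\section{Strichartz estimates}
Theorem \ref{thm:main} follows from a comparison with the free evolution.

\begin{prop}\label{prop:compare}
There is a bounded projection $\Pf$ of $\H^s$ onto $\Uf$ such that
\begin{equation}\label{eq:compare}
\|(\I-\Pf)\Sf(\tau)\ff-\Sf_0(\tau)\ff\|_{L^p_\tau(\R_+)\H^r}
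\lesssim\|\ff\|_{\H^s}
\end{equation}
for all $\ff\in\H^s$ and $p\in[2,\infty]$. If $\Lf$ has no eigenvalue on the
imaginary axis, then $\Pf$ can be chosen to commute with $\Sf$.
\end{prop}
\begin{proof}
Set $\Ff(\sigma)=\Lf'\Sf_0(\sigma)\ff$. Since $\Lf':\H^{r-1}\to\H^r$ is
bounded, \eqref{eq:smooth} gives
\begin{equation}\label{eq:F}
\|\Ff\|_{L^2(\R_+)\H^r}\lesssim\|\ff\|_{\H^s}.
\end{equation}

Suppose first that $\Lf$ has no imaginary eigenvalue on $\H^s$. Then it has
none on $\H^r$, so all eigenvalues of $\Lf|_\Uf$ have positive real part. Write
$e^{\tau\Lf}$, $\tau\in\R$, for the group generated by $\Lf|_\Uf$ and define
\[
\Gf(\tau)=\begin{cases}\Sf(\tau)(\I-\Qf),&\tau\geq0,\\
-e^{\tau\Lf}\Qf,&\tau<0,\end{cases}
\qquad\quad
\Pf\ff=\int_0^\infty e^{-\sigma\Lf}\Qf\Ff(\sigma)\,d\sigma .
\]
After decreasing $\varepsilon$, we have
$\|\Gf(\tau)\|_{\H^r\to\H^r}\lesssim e^{-\varepsilon|\tau|}$ for all
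$\tau\in\R$. By \eqref{eq:F}, $\Pf:\H^s\to\Uf$ is bounded. Subtracting
$\Sf(\tau)\Pf\ff$ from the first formula in \eqref{eq:duhamel}, we obtain
\begin{equation}\label{eq:green}
\Sf(\tau)(\I-\Pf)\ff=\Sf_0(\tau)\ff+\int_0^\infty\Gf(\tau-\sigma)\Ff(\sigma)\,d\sigma .
\end{equation}
By Young's inequality and \eqref{eq:F}, the norm of the integral in
$L^p(\R_+)\H^r$ is $\lesssim\|\ff\|_{\H^s}$ for all $p\in[2,\infty]$.

It remains to identify $\Pf$. If $\ff\in\H^r$, the right hand side of
\eqref{eq:green} is bounded in $\H^r$ for $\tau\geq0$, by \eqref{eq:decay} and
the case $p=\infty$. Applying $\Qf$, we see that $e^{\tau\Lf}(\Qf\ff-\Pf\ff)$
stays bounded. Every nonzero orbit in $\Uf$ grows exponentially, so
$\Pf\ff=\Qf\ff$. Since $\H^r$ is dense in $\H^s$, it follows that $\Pf$ is a
projection onto $\Uf$ that commutes with $\Sf$. Thus \eqref{eq:green} gives
\eqref{eq:compare}.

For general $V$, let $\Pf$ instead be the orthogonal projection of $\H^{r-1}$
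onto $\Uf$. It is bounded from $\H^{r-1}$ to $\H^r$ because $\Uf\subset\H^r$ is
finite dimensional. As $\I-\Pf$ annihilates the invariant space $\Uf$, the
first formula in \eqref{eq:duhamel} yields
\[
(\I-\Pf)\Sf(\tau)\ff-\Sf_0(\tau)\ff
=-\Pf\Sf_0(\tau)\ff
+(\I-\Pf)\int_0^\tau\Sf(\tau-\sigma)(\I-\Qf)\Ff(\sigma)\,d\sigma .
\]
The first term is bounded in $L^\infty(\R_+)\H^r\cap L^2(\R_+)\H^r$ by
\eqref{eq:freebdd} and \eqref{eq:smooth}. For the second, use
\eqref{eq:stable}, \eqref{eq:F} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pf$ be as in Proposition \ref{prop:compare} and let $(p,q,n)$ be
admissible. Since $p\geq2$,
\[
r-n=\frac d2-\frac dq+\Big(\frac34-\frac1p\Big)>\frac d2-\frac dq .
\]
Hence $H^r(\B)\hookrightarrow W^{n,q}(\B)$, also for $q=\infty$. Combining
\eqref{eq:compare} with \eqref{eq:freebdd} and Lemma \ref{lem:freestr}, we get
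\[
\|(\I-\Pf)\Sf(\tau)\ff\|_{L^\infty_\tau(\R_+)\H^s}
+\|[(\I-\Pf)\Sf(\tau)\ff]_1\|_{L^p_\tau(\R_+)\dot W^{n,q}(\B)}
\lesssim\|\ff\|_{\H^s}.
\]
The invariance of $\Uf$ gives $(\I-\Pf)\Sf(\tau)=(\I-\Pf)\Sf(\tau)(\I-\Pf)$, so
we may replace $\ff$ by $(\I-\Pf)\ff$ on the right. By Minkowski's inequality,
\begin{align*}
&\Big\|\int_0^\tau[(\I-\Pf)\Sf(\tau-\sigma)\hf(\sigma)]_1\,d\sigma
\Big\|_{L^p_\tau((0,\tau_0))\dot W^{n,q}(\B)}\\
&\qquad\leq\int_0^{\tau_0}
\|[(\I-\Pf)\Sf(\tau)\hf(\sigma)]_1\|_{L^p_\tau(\R_+)\dot W^{n,q}(\B)}\,d\sigma
\lesssim\int_0^{\tau_0}\|(\I-\Pf)\hf(\sigma)\|_{\H^s}\,d\sigma .
\end{align*}
This proves (ii). In case (i) we choose $\Pf$ to commute with $\Sf$, and the
same three estimates are \eqref{eq:bdd}--\eqref{eq:inhom}.
\end{proof}

\section{Eigenvalues on the imaginary axis}
This section proves Theorem \ref{thm:sharp}. It is not needed for Theorem
\ref{thm:main}.

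\begin{lem}\label{lem:eigen}
Let $\Re\lambda\geq0$. Every eigenvector of $\Lf$ in $\H^s$ with eigenvalue
$\lambda$ belongs to $\D$. Moreover, the radial distributional solutions of
$(\lambda-\widehat\Lf)\zf=0$ in $\B$ form a space of dimension at most one.
\end{lem}
\begin{proof}
Let $\gf$ be such an eigenvector. By \eqref{eq:freebdd}, \eqref{eq:decay} and
density, $\Sf_0(\tau)\gf\to0$ in $\H^s$ as $\tau\to\infty$. Multiplying the
second formula in \eqref{eq:duhamel} by $e^{-\lambda\tau}$ and letting
$\tau\to\infty$, we obtain
\[
\gf=\int_0^\infty e^{-\lambda\sigma}\Sf_0(\sigma)\Lf'\gf\,d\sigma .
\]
If $\gf\in\H^\nu$ with $\nu\geq s$, this integral converges in $\H^{\nu+1}$ by
\eqref{eq:decay}. By induction, $\gf\in\D$.

Next put $\mu=a+\lambda$. The equation $(\lambda-\widehat\Lf)\zf=0$ is
equivalent to
\[
z_2=(\mu+y\cdot\nabla)z_1,\qquad
\Delta z_1-(\mu+1+y\cdot\nabla)(\mu+y\cdot\nabla)z_1+Vz_1=0 .
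\]
The second equation is elliptic for $|y|<1$, so $z_1\in C^\infty(\B)$. In the
variable $\rho=|y|$ it reads
\begin{equation}\label{eq:ode}
(1-\rho^2)z_1''+\Big(\frac{d-1}\rho-2(\mu+1)\rho\Big)z_1'
+\big(V-\mu(\mu+1)\big)z_1=0 .
\end{equation}
The Wronskian of two solutions is $c\rho^{1-d}(1-\rho^2)^{s-\lambda-\frac32}$.
If both are smooth at the origin, then $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Lf\gf=\lambda\gf$ with $\lambda\in i\R$ and $\gf\neq0$. By Lemma
\ref{lem:eigen}, $\gf\in\H^r$. Assume that \eqref{eq:bdd} holds for some
bounded finite rank operator $\Pf$. Then
\begin{equation}\label{eq:assume}
\|\Sf(\tau)\ff\|_{\H^s}\lesssim\|\ff\|_{\H^s}
\qquad\text{for all }\ff\in\ker\Pf,\ \tau\geq0 .
\end{equation}
Let $\mathcal R$ be the range of $\lambda-\Lf$ as an operator in $\H^r$. By
\eqref{eq:stable}, $\mathcal R=\ker\Qf\oplus(\lambda-\Lf)\Uf$, so $\mathcal R$
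is closed. Let $\ell$ be any continuous functional on $\H^r$ that vanishes on
$\mathcal R$. Then $\ell(\Sf(\tau)\ff)=e^{\lambda\tau}\ell(\ff)$ for all
$\ff\in\H^r$.

\emph{Step 1: $\ell$ extends continuously to $\H^s$.} Let
$\ff\in\H^r\cap\ker\Pf$. We use that $\ell$ vanishes on $\ker\Qf$, that all
norms on $\Uf$ are equivalent, and then \eqref{eq:stable} and
\eqref{eq:assume}. This gives
\[
|\ell(\ff)|=|\ell(\Sf(\tau)\Qf\ff)|\lesssim\|\Sf(\tau)\Qf\ff\|_{\H^s}
\lesssim\|\ff\|_{\H^s}+e^{-\varepsilon\tau}\|\ff\|_{\H^r}.
\]
Letting $\tau\to\infty$, we get $|\ell(\ff)|\lesssim\|\ff\|_{\H^s}$. For
general $\ff\in\H^r$, choose a linear right inverse $J:\Pf(\H^r)\to\H^r$ of
$\Pf|_{\H^r}$. Its domain is finite dimensional, so
$\|J\Pf\ff\|_{\H^r}\lesssim\|\ff\|_{\H^s}$. Since $\ff-J\Pf\ff\in\ker\Pf$, we
again obtain $|\ell(\ff)|\lesssim\|\ff\|_{\H^s}$.

\emph{Step 2: an eigenvector of $\Lf_0$ just below $\H^s$.} Fix a nonzero
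$\chi\in C_c^\infty((1,2))$ with $\chi\geq0$. Consider the free wave
\[
u(t,x)=\int_{\R^d}e^{i(1-t)|\xi|+ix\cdot\xi}\,|\xi|^\lambda\chi(|\xi|)\,d\xi
\]
and write $\Phi=\Phi_u$. By Lemma \ref{lem:fourier},
\begin{equation}\label{eq:twosided}
\|\Phi(\tau)\|_{\H^s}\lesssim1,\qquad
\|\Phi(\tau)\|_{\H^{r-1}}\lesssim e^{-\delta|\tau|}
\qquad\text{for all }\tau\in\R .
\end{equation}
Therefore $\wf=\int_\R e^{-\lambda\tau}\Phi(\tau)\,d\tau$ converges in
$\H^{r-1}$, and $\Sf_0(\tau)\wf=e^{\lambda\tau}\wf$ by \eqref{eq:orbit}.

We check that $\wf\neq0$. For $|y|\leq\frac12$, integration by parts in $|\xi|$
shows that $u(1-R,Ry)$ decays rapidly as $R\to\infty$, uniformly in $y$. Hence
$w_1(y)=\int_0^\infty R^{\mu-1}u(1-R,Ry)\,dR$ is continuous near $0$, where
$\mu=a+\lambda$. Moreover,
\begin{align*}
w_1(0)&=\lim_{\eta\downarrow0}\int_{\R^d}|\xi|^\lambda\chi(|\xi|)
\int_0^\infty R^{\mu-1}e^{-(\eta-i|\xi|)R}\,dR\,d\xi\\
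&=\Gamma(\mu)e^{\frac{i\pi\mu}2}\int_{\R^d}|\xi|^{-a}\chi(|\xi|)\,d\xi\neq0 .
\end{align*}
The orbit $e^{\lambda\tau}\wf$ does not decay, so \eqref{eq:decay} implies that
$\wf\notin\H^r$.

\emph{Step 3: the contradiction.} By \eqref{eq:twosided}, $\Phi(\tau)\to0$
weakly in $\H^s$ as $\tau\to\pm\infty$. By Step 1, $\ell(\Phi(\tau))\to0$ in
both limits. Since $\Phi$ is smooth and $\partial_\tau\Phi=(\Lf-\Lf')\Phi$,
\[
\frac d{d\tau}\big[e^{-\lambda\tau}\ell(\Phi(\tau))\big]
=-e^{-\lambda\tau}\ell(\Lf'\Phi(\tau)) .
\]
We integrate over $\R$ and use that $\Lf':\H^{r-1}\to\H^r$ is bounded to obtain
$\ell(\Lf'\wf)=0$. This holds for every $\ell$ that vanishes on the closed
space $\mathcal R$. Hence $\Lf'\wf=(\lambda-\Lf)\vf$ for some $\vf\in\H^r$.
Since $\Lf_0\wf=\lambda\wf$, it follows that
\[
(\lambda-\widehat\Lf)(\wf+\vf)=-\Lf'\wf+\Lf'\wf=0
\]
in the sense of distributions. By Lemma \ref{lem:eigen}, $\wf+\vf$ is a
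multiple of $\gf$. Thus $\wf\in\H^r$, which contradicts Step 2.
\end{proof}

\begin{rem}\label{rem:example}\upshape
In one case the failure of \eqref{eq:bdd} can be seen by hand. Let $d=4$, $s=1$
and $V=2$, so that $a=1$. Given a radial Schwartz function $\varphi$, let $v$
be the free wave with $v[1]=(\varphi,0)$. Direct differentiation shows that
\[
u=\partial_tv+\frac v{1-t}
\]
solves \eqref{eq:wave}. Therefore $\Phi_u(\tau)=\Sf(\tau)\ff$, where
$\ff=u[0]|_\B$ satisfies $\|\ff\|_{\H^1}\lesssim\|\varphi\|_{H^2(\R^4)}$. On
the other hand, $(1-t)u=v+(1-t)\partial_tv$, so
$[\Sf(\tau)\ff]_1\to\varphi(0)$ uniformly on $\B$ as $\tau\to\infty$. Thus
\eqref{eq:bdd} would give $|\varphi(0)|\lesssim\|\varphi\|_{H^2(\R^4)}$
whenever $\Pf\ff=0$. This constraint consists of finitely many
$H^2$-continuous linear conditions on $\varphi$. As in Step 1, the bound would
extend to all radial Schwartz functions. This is impossible, since
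$H^2_{rad}(\R^4)$ contains functions that are unbounded at the origin.
\end{rem}

\begin{rem}\upshape
Steps 2 and 3 also show that $\Qf$ has no bounded extension to $\H^s$ when
there is an imaginary eigenvalue, because $\ell=\ell\circ\Qf$. This appears to
be where the argument of \cite{Wal24} breaks down for such potentials. It
interpolates between estimates for data in the kernel of a spectral projection,
and such restricted estimates need not interpolate when the projection is
unbounded at the intermediate regularity.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Don17} R.~Donninger, \emph{Strichartz estimates in similarity
coordinates and stable blowup for the critical wave equation}, Duke Math. J.
\textbf{166} (2017), 1627--1683.

\bibitem{DonRao20} R.~Donninger and Z.~Rao, \emph{Blowup stability at optimal
regularity for the critical wave equation}, Adv. Math. \textbf{370} (2020),
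107219.

\bibitem{DonSch17} R.~Donninger and B.~Sch\"orkhuber, \emph{Stable blowup for
wave equations in odd space dimensions}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{34} (2017), 1181--1213.

\bibitem{DonWal23} R.~Donninger and D.~Wallauch, \emph{Optimal blowup stability
for supercritical wave maps}, Adv. Math. \textbf{433} (2023), 109291.

\bibitem{DonWal25} R.~Donninger and D.~Wallauch, \emph{Optimal blowup stability
for three-dimensional wave maps}, Anal. PDE \textbf{18} (2025), 895--962.

\bibitem{EN00} K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for
linear evolution equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{FW06} D.~Fang and C.~Wang, \emph{Some remarks on Strichartz estimates
for homogeneous wave equation}, Nonlinear Anal. \textbf{65} (2006), 697--706.

\bibitem{GMM17} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, \emph{Factorization
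of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr.
\textbf{153} (2017).

\bibitem{Kat66} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KT98} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer.
J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM93} S.~Klainerman and M.~Machedon, \emph{Space-time estimates for
null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46}
(1993), 1221--1268.

\bibitem{Li23} Z.~Li, \emph{On stability of self-similar blowup for mass
supercritical NLS}, arXiv:2304.02078.

\bibitem{Ost24} M.~Ostermann, \emph{Stable blowup for focusing semilinear wave
equations in all dimensions}, arXiv:2304.08187.

\bibitem{RodSch04} I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions
of Schr\"odinger equations with rough and time-dependent potentials}, Invent.
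Math. \textbf{155} (2004), 451--513.

\bibitem{SSW26} A.~Sanwal, B.~Sch\"orkhuber and D.~Wallauch, \emph{Stability of
global self-similar solutions to the cubic wave equation and the wave maps
equation}, arXiv:2607.02493.

\bibitem{Wal22} D.~Wallauch, \emph{Strichartz estimates and blowup stability
for energy critical nonlinear wave equations}, arXiv:2204.03388.

\bibitem{Wal24} D.~Wallauch, \emph{On Strichartz estimates and optimal blowup
stability of supercritical wave equations}, arXiv:2411.15939.

\end{thebibliography}
\end{document}
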